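\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\length}{length}

\begin{document}

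\title{Separable covers of supersingular K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In odd characteristic $p$, a smooth projective variety which lifts modulo $p^2$ separably dominates only finitely many supersingular K3 surfaces. A separable dominant map between supersingular K3 surfaces has degree prime to $p$, and its source is determined by its target and by the quadratic character of its degree.
\end{abstract}

\maketitle

\section{Introduction}

A K3 surface is often best understood through a variety which dominates it. Kummer surfaces, quotients by symplectic groups and cyclic covers attached to divisible configurations of rational curves are the classical instances. Over the complex numbers such maps are plentiful: a single Kummer surface dominates infinitely many others.

In characteristic $p$, covers are the main tool for studying the conjecture that supersingular K3 surfaces are unirational. Recall that these surfaces are stratified by the Artin invariant $\sigma\in\{1,\dots,10\}$, with strata of dimension $\sigma-1$ \cite{Artin}, \cite{Og83}. Shioda's examples are dominated by Fermat surfaces or by abelian surfaces \cite{Sh74}, \cite{Sh77}. Katsura and Sch\"utt \cite{KS} show that a $3$-divisible $A_2^6$ configuration in characteristic $3$ gives a triple cover which is rational or K3. Most recently, Zou \cite{Zou} proved unirationality for $\sigma\leq 9$ by dominating one K3 surface by a non-constant family of others.

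We ask to what extent a supersingular K3 surface is determined by a variety dominating it. By Zou's theorem, an inseparable map retains very little information. We show that separable maps retain almost everything, with no assumption on the degree, the ramification or the monodromy. The first result is a finiteness theorem of de Franchis type.

\begin{theorem}\label{thm:finite}
Let $p$ be odd. Let $Y$ be a smooth projective variety such that the map $\rH^0(Y,\Omega^2_Y)\to \rH^2_{\dR}(Y)$ is injective.
\begin{enumerate}
\item[(i)] Up to isomorphism, only finitely many supersingular K3 surfaces $X$ admit a separable dominant rational map $Y\dashrightarrow X$.
\item[(ii)] If $Y$ is defined over an algebraically closed subfield of the ground field, then so is each of these surfaces.
\end{enumerate}
\end{theorem}

The hypothesis holds if the Hodge--de Rham spectral sequence of $Y$ degenerates, and also if $Y$ lifts modulo $p^2$ \cite{DI}.

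When $Y$ is a K3 surface we can say exactly what happens. In odd characteristic, each supersingular K3 surface $X$ has a \emph{twin} $X^*$, obtained by multiplying the quadratic form in its period by a non-square (Definition \ref{def:twin}). The twin has the same Artin invariant, and $X^{**}\cong X$.

\begin{theorem}\label{thm:K3}
Let $p$ be any prime, $X$ a supersingular K3 surface, and $Y$ a K3 surface or an abelian surface. Let $f\colon Y\dashrightarrow X$ be a dominant rational map of degree $n$.
\begin{enumerate}
\item[(i)] The following are equivalent: $p\nmid n$; $f$ is separable; the map $f^*\colon \rH^2(X,\cO_X)\to\rH^2(Y,\cO_Y)$ is non-zero.
\item[(ii)] If these conditions hold, then $Y$ is supersingular and $\sigma(Y)=\sigma(X)$.
\item[(iii)] If moreover $p$ is odd and $Y$ is K3, then $Y\cong X$ when $n$ is a square modulo $p$, and $Y\cong X^*$ when it is not.
\end{enumerate}
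\end{theorem}

This leaves very few possibilities for the separable images of a supersingular K3 surface.

\begin{corollary}\label{cor:Luroth}
Let $p$ be odd, $Y$ a supersingular K3 surface, and $Y\dashrightarrow S$ a separable dominant rational map to a surface which is not rational. Then the degree is prime to $p$, and $S$ is birational to $Y$, to $Y^*$, or to an Enriques quotient of one of them.
\end{corollary}

Some special cases were known. That maps of degree prime to $p$ preserve the Artin invariant goes back to Shioda \cite{Sh79} and Ogus \cite{Og79}. Quotients by $\bbZ/p\bbZ$ were studied by Dolgachev and Keum \cite{DK}. By analysing the singularities, Matsumoto \cite{Mat} showed that K3 surfaces with rational double points which are related by a quotient by $\bbZ/p\bbZ$, $\mu_p$ or $\alpha_p$ have finite height. Our argument recovers the first two of his cases, though not the third, and it needs no group action. Its tools are the chains of lattices and the period space of Ogus.

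We do not settle the unirationality conjecture for $\sigma=10$, which remains open in odd characteristic. Our results do exclude some natural approaches to it; see Remark \ref{rem:ten}.

Section \ref{s:lattices} attaches two chains of lattices to a supersingular surface, and Section \ref{s:maps} compares them along a dominant map. This shows in particular that the Artin invariant is monotone under separable maps for surfaces of any geometric genus (Theorem \ref{thm:monotone}). Section \ref{s:periods} deals with periods and twins. The examples in Section \ref{s:ex} show that separability and supersingularity are both needed. The two theorems are proved in Sections \ref{s:pf1} and \ref{s:pf2}, and Section \ref{s:appl} applies them to specific covers, including those of \cite{KS}.

\begin{convention}
The ground field $k$ is algebraically closed of characteristic $p>0$, and $W$ is its ring of Witt vectors. Varieties are smooth, projective and connected unless stated otherwise.
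\end{convention}

\section{Crystalline lattices}\label{s:lattices}

Call a surface $S$ \emph{Mazur--Ogus} if its crystalline cohomology is torsion-free and its Hodge--de Rham spectral sequence degenerates at $E_1$. This property is preserved by blowing up points. It holds for K3 surfaces, abelian surfaces, products of curves and smooth surfaces in $\bbP^3$.

For such a surface put $H=\rH^2_{\mathrm{crys}}(S/W)$, so that $H/pH=\rH^2_{\dR}(S)$. Let $\Phi$ be the crystalline Frobenius and put $\varphi=\Phi/p$, a semilinear bijection of $H[1/p]$. The lattice $H$ is self-dual for the cup product, and $\langle\varphi x,\varphi y\rangle$ is the Frobenius conjugate of $\langle x,y\rangle$. Hence every lattice $\varphi^iH$ is self-dual.

\begin{lemma}\label{lem:Mazur}
There are semilinear isomorphisms, compatible with pull-back by morphisms,
\[
H/(H\cap\varphi^{-1}H)\cong \rH^2(S,\cO_S),\qquad
H/(H\cap\varphi H)\cong \rH^0(S,\Omega^2_S).
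\]
The second sends $x$ to the class of $p\varphi^{-1}x$ in $H/pH$.
\end{lemma}

\begin{proof}
By Mazur's theorem \cite[Theorem 8.26]{BO}, the lattice $M^i=\{x\in H:\Phi x\in p^iH\}$ maps onto the step $F^i$ of the Hodge filtration of $H/pH$. We have $M^1=H\cap\varphi^{-1}H\supseteq pH$, which gives the first isomorphism.

Dualizing $p\varphi H\subseteq H$ gives $p\varphi^{-1}H\subseteq H$, so $M^2=p\varphi^{-1}H$. Thus $x\mapsto p\varphi^{-1}x$ maps $H$ onto $F^2=\rH^0(S,\Omega^2_S)$. Its kernel is $H\cap\varphi H$.
\end{proof}

We call $S$ \emph{supersingular} if all slopes of $\Phi$ on $H$ equal $1$. For K3 and abelian surfaces this is equivalent to $\rho(S)=b_2(S)$, by the Tate conjecture (see \cite{MP}, \cite{KMP} for K3 surfaces). Assume for the rest of this section that $S$ is supersingular. Then $T=\{x\in H:\varphi x=x\}$ is a $\bbZ_p$-lattice and $T_W=T\otimes_{\bbZ_p}W$ has finite colength in $H$. We put
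\[
\sigma(S)=\length(H/T_W).
\]
If $\rho(S)=b_2(S)$, then $T=\NS(S)\otimes\bbZ_p$ by \cite[\S1]{Og79}, and $\sigma(S)$ is the usual Artin invariant.

For $j\geq0$ and either choice of sign, define
\[
H^\pm_j=H\cap\varphi^{\pm1}H\cap\dots\cap\varphi^{\pm j}H,
\qquad \gr^\pm_j=H^\pm_j/H^\pm_{j+1}.
\]
By Lemma \ref{lem:Mazur}, $\gr_0^+\cong\rH^0(S,\Omega_S^2)$ and $\gr_0^-\cong\rH^2(S,\cO_S)$.

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item[(i)] The map $\varphi^{\mp1}$ induces injections $\gr^\pm_{j+1}\hookrightarrow\gr^\pm_j$.
\item[(ii)] We have $H^\pm_j=T_W$ for large $j$, and $T_W^\vee=\sum_{i\geq0}\varphi^iH$.
\item[(iii)] The number $a_j(S)=\dim\gr_j^\pm$ does not depend on the sign and is unchanged by blowing up points. Moreover
\[
p_g(S)=a_0(S)\geq a_1(S)\geq\cdots,\qquad \sum_j a_j(S)=\sigma(S).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the sign, drop it from the notation, and write $\psi=\varphi^{\pm1}$. Then $H_{j+1}=H_j\cap\psi H_j$. For $x\in H_{j+1}$ we therefore have $\psi^{-1}x\in H_j$, and $\psi^{-1}x\in H_{j+1}$ if and only if $x\in H_{j+2}$. This proves (i).

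All $H_j$ contain $T_W$, so the chain becomes stationary, say at $H_d$. Then $H_d\subseteq\psi H_d$. Equality holds because $T_W=\psi T_W$ has the same colength in both. As $k$ is algebraically closed, a lattice on which $\varphi$ is bijective is spanned by fixed vectors. Hence $H_d=T_W$. Dualizing gives the formula for $T_W^\vee$.

Since $H_j^+=\varphi^jH_j^-$, the lattice $T_W$ has the same colength in $H_j^+$ and in $H_j^-$. A blow-up adds to $H$ an orthogonal summand spanned by a fixed vector. The rest of (iii) follows from (i) and (ii).
\end{proof}

In particular, if $p_g(S)=1$, then $a_j(S)=1$ for $j<\sigma(S)$ and $a_j(S)=0$ for $j\geq\sigma(S)$.

\section{Dominant maps}\label{s:maps}

Let $f\colon Y\dashrightarrow X$ be a dominant rational map of degree $n$ between Mazur--Ogus surfaces. After blowing up $Y$, we may assume that $f$ is a morphism. This changes neither $\rH^0(Y,\Omega_Y^2)$ nor $\rH^2(Y,\cO_Y)$.

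We call $f$ \emph{split} if $f^*$ is injective on $\rH^2(X,\cO_X)$. For instance, this holds if $Y$ resolves a finite cover $g\colon Z\to X$ with rational singularities such that $\cO_X$ is a direct summand of $g_*\cO_Z$. If $f$ is separable, then $f^*$ is injective on $\rH^0(X,\Omega^2_X)$.

We write $H,T,\dots$ for the objects attached to $X$, and $H',T',\dots$ for those attached to $Y$. Let $\alpha=f^*\colon H\to H'$ and let $\beta\colon H'\to H$ be its adjoint. Both commute with $\varphi$, and
\begin{equation}\label{eq:degree}
\langle\alpha x,\alpha y\rangle=n\langle x,y\rangle,\qquad \beta\alpha=n.
\end{equation}

\begin{theorem}\label{thm:monotone}
Assume that $X$ and $Y$ are supersingular and that $f$ is separable or split. Then $a_j(X)\leq a_j(Y)$ for all $j$. In particular, $\sigma(X)\leq\sigma(Y)$.
\end{theorem}

\begin{proof}
Take the sign $+$ if $f$ is separable, and the sign $-$ otherwise. The map $\alpha$ sends $H_j$ into $H'_j$. The induced maps $\gr_j\to\gr'_j$ commute with the injections of Lemma \ref{lem:chain} (i). The map for $j=0$ is injective, hence so are all the others.
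\end{proof}

For $p_g=1$ we shall apply the same reasoning to both $\alpha$ and $\beta$. The following lemma is a lattice version of the vanishing of homomorphisms between certain elementary dominoes in de Rham--Witt theory (cf.\ \cite{IR}). For the rest of this section we use the sign $-$.

\begin{lemma}\label{lem:shift}
Let $H$ and $H'$ belong to supersingular Mazur--Ogus surfaces with $p_g=1$ and Artin invariants $\sigma$ and $\sigma'$. Let $\gamma\colon H\to H'$ be a $W$-linear map commuting with $\varphi$, with $\gamma(H)\not\subseteq T'_W$. If $j$ is the largest integer such that $\gamma(H)\subseteq H'_j$, then $\sigma+j\leq\sigma'$.
\end{lemma}

\begin{proof}
We have $\gamma(H_i)\subseteq\bigcap_{l=0}^i\varphi^{-l}H'_j=H'_{i+j}$. This gives maps $\gr_i\to\gr'_{i+j}$ commuting with the injections of Lemma \ref{lem:chain} (i). The map for $i=0$ is non-zero by the choice of $j$, hence injective because $\dim\gr_0=1$. So all these maps are injective. Since $\gr_{\sigma-1}\neq0$, we get $\gr'_{\sigma-1+j}\neq0$, that is, $\sigma-1+j<\sigma'$.
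\end{proof}

\begin{proposition}\label{prop:key}
Assume that $X$ and $Y$ are supersingular with $p_g(X)=p_g(Y)=1$. The following are equivalent:
\begin{enumerate}
\item[(a)] $p\nmid n$;
\item[(b)] $f$ is separable;
\item[(c)] $f$ is split;
\item[(d)] $\alpha(T^\vee)\not\subseteq T'$.
\end{enumerate}
If they hold, then $\sigma(X)=\sigma(Y)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:chain} (ii), condition (d) is equivalent to $\alpha(H)\not\subseteq T'_W$. Clearly (a) implies (b). Under (b) or (c), the map $\alpha$ is non-zero on $\gr_0^+$ or on $\gr_0^-$, so (d) holds.

Now assume (d). It says that $\langle\alpha x,y\rangle\notin\bbZ_p$ for some $x\in T^\vee$ and $y\in T'^\vee$. By adjunction $\beta(T'^\vee)\not\subseteq T$, and hence $\beta(H')\not\subseteq T_W$. So Lemma \ref{lem:shift} applies to both $\alpha$ and $\beta$. If $j,j'\geq0$ are the corresponding integers, then
\[
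\sigma(X)+j\leq\sigma(Y),\qquad \sigma(Y)+j'\leq\sigma(X).
\]
Thus $\sigma(X)=\sigma(Y)$ and $j=j'=0$. This means that $\alpha$ and $\beta$ both induce isomorphisms between the lines $\gr_0$ and $\gr_0'$. In particular (c) holds. By \eqref{eq:degree}, multiplication by $n$ is non-zero on $\gr_0$, which is (a).
\end{proof}

\begin{remark}
For supersingular K3 surfaces, (d) is a statement about divisibility. If $p\mid n$, then every divisor $D$ on $X$ with $D\cdot\NS(X)\subseteq p\bbZ$ becomes divisible by $p$ after pull-back.
\end{remark}

\section{Periods}\label{s:periods}

In this section $p$ is odd. For an $\bbF_p$-vector space $A$, we write $A_k=A\otimes k$ and let $\varphi$ act on $A_k$ through the Frobenius of $k$. A \emph{period} of Artin invariant $\sigma$ is a triple $(A,b,K)$ of the following kind. The space $A$ has dimension $2\sigma$, and $b$ is a non-degenerate, non-split symmetric bilinear form on it. The subspace $K\subset A_k$ is totally isotropic and satisfies
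\begin{equation}\label{eq:period}
\dim(K\cap\varphi K\cap\dots\cap\varphi^jK)=\sigma-j\qquad(0\leq j\leq\sigma).
\end{equation}
Thus $K=K^\perp$. For given $\sigma$, the pair $(A,b)$ is unique up to isometry.

For a supersingular K3 or abelian surface one has $pT^\vee\subseteq T$, and one obtains a period by setting
\[
A=T^\vee/T,\qquad b(x,y)=p\langle x,y\rangle \bmod p,\qquad K=H/T_W;
\]
see \cite[\S\S3, 6]{Og79}, where the subspace differs from ours by a power of $\varphi$. This triple is unchanged by blowing up. We shall use the crystalline Torelli theorem and the surjectivity of the period map in the following form.

\begin{theorem}[{\cite[Theorem 3.20]{Og79}, \cite{Og83}; for $p=3$ see \cite[\S5.1]{BL}}]\label{thm:Torelli}
For $1\leq\sigma\leq10$, this construction is a bijection between the isomorphism classes of supersingular K3 surfaces of Artin invariant $\sigma$ over $k$ and those of periods of Artin invariant $\sigma$.
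\end{theorem}

If $(A,b,K)$ is a period, then so is $(A,cb,K)$ for $c\in\bbF_p^\times$. Its isomorphism class depends only on $c$ modulo squares.

\begin{definition}\label{def:twin}
Let $X$ be a supersingular K3 surface with period $(A,b,K)$. Its \emph{twin} $X^*$ is the K3 surface with period $(A,cb,K)$, where $c$ is a non-square.
\end{definition}

To compare $X$ with $X^*$, recall the coordinates of \cite[Theorem 3.21]{Og79}. The line $K\cap\varphi^{-1}K\cap\dots\cap\varphi^{1-\sigma}K$ has a generator $e$ with $b(e,\varphi^\sigma e)=1$. Put
\[
t_i=b(e,\varphi^{\sigma+i}e)\qquad(1\leq i\leq\sigma-1).
\]
Every tuple in $k^{\sigma-1}$ occurs. Two periods are isomorphic exactly when they give the same tuple for suitable choices of $e$.

\begin{proposition}\label{prop:twin}
We have $X^*\cong X$ if and only if $t_i=0$ for all odd $i$. In particular, $X^*\not\cong X$ for the general surface of any Artin invariant $\sigma\geq2$.
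\end{proposition}

\begin{proof}
The normalized generators for $cb$ are the vectors $\lambda e$ with $\lambda^{p^\sigma+1}=c^{-1}$. The corresponding coordinates are $\lambda^{p^\sigma(p^i-1)}t_i$. So $X^*\cong X$ if and only if some such $\lambda$ lies in $\bbF_{p^i}$ for every $i$ with $t_i\neq0$.

The equation for $\lambda$ always has a solution in $\bbF_{p^2}$, where it reads $\lambda^2=c^{-1}$ or $\lambda^{p+1}=c^{-1}$ according to the parity of $\sigma$. This proves sufficiency. Conversely, every solution lies in $\bbF_{p^{2\sigma}}$. If it also has odd degree over $\bbF_p$, then it lies in $\bbF_{p^\sigma}$, so $c^{-1}=\lambda^2$. But a non-square remains a non-square in an extension of odd degree.
\end{proof}

The next lemma says that a single vector of $K$ determines $K$ up to finite ambiguity. Its proof starts from Ogus's description of the tangent space to the period space \cite[\S4]{Og79}.

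\begin{lemma}\label{lem:vector}
Fix $(A,b)$ and a non-zero vector $m\in A_k$. There are only finitely many periods $(A,b,K)$ with $m\in K$. If $m$ is defined over an algebraically closed subfield $k_0\subseteq k$, then so is each such $K$.
\end{lemma}

\begin{proof}
Given $K$, let $j$ be maximal with $m\in K\cap\dots\cap\varphi^jK$. Then $j<\sigma$ by \eqref{eq:period}, and $\varphi^{-j}m$ lies in $K$ but not in $\varphi K$. Replacing $m$ by each of the vectors $m,\varphi^{-1}m,\dots,\varphi^{1-\sigma}m$ in turn, we need only treat the periods with $m\notin\varphi K$.

Consider the Grassmannian of $\sigma$-dimensional subspaces of $A_k$, with tautological bundle $\mathcal K$. Its Frobenius pull-back is a subbundle $\varphi\mathcal K$ of $A\otimes\cO$. Let $Z$ be the closed subscheme on which $\mathcal K$ is isotropic, $\mathcal K$ contains $m$, and the $2\times2$ minors of the map $\mathcal K\to(A\otimes\cO)/\varphi\mathcal K$ vanish. It is of finite type and defined over $k_0$. It suffices to show that the tangent space of $Z$ vanishes at each period $K$ with $m\in K\setminus\varphi K$, for then these are isolated points of $Z$.

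A tangent vector is a linear map $\kappa\colon K\to A_k/K$. It is determined by the bilinear form $B(x,y)=b(\kappa x,y)$ on $K$. Isotropy says that $B$ is skew-symmetric. The condition on $m$ says that $\kappa(m)=0$, so $B(m,K)=0$. The bundle $\varphi\mathcal K$ is constant to first order, and $K\to A_k/\varphi K$ has rank one with kernel $L=K\cap\varphi K$. Hence the vanishing of the minors gives
\[
\kappa(L)\subseteq(K+\varphi K)/K=L^\perp/K,
\]
that is, $B(L,L)=0$. Since $K=L\oplus km$, we conclude that $B=0$.
\end{proof}

\section{First examples}\label{s:ex}

Let $p$ be odd throughout this section.

\begin{example}[Twins occur]
Let $J$ be a supersingular abelian surface and $\ell\neq p$ a prime. An isogeny $J\to J'$ of degree $\ell$ induces a map $\Km(J)\dashrightarrow\Km(J')$ of degree $\ell$. By Theorem \ref{thm:K3}, $\Km(J')$ is $\Km(J)$ or its twin, according to the Legendre symbol $(\ell/p)$. Every K3 surface with $\sigma=2$ is such a Kummer surface \cite[Theorem 7.10]{Og79}. So Proposition \ref{prop:twin} shows that the twin cannot be omitted from Theorem \ref{thm:K3} (iii).
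\end{example}

\begin{example}[Finite height]
Let $E$ be an ordinary elliptic curve over $\bar\bbF_p$, and let $\ell$ be an odd prime which is inert in its field of complex multiplication. Let $E'$ be the quotient of $E$ by a subgroup of order $\ell$. For every isogeny $h\colon E\to E'$, the number $\ell\deg h$ is a norm from that field, so $\ell$ divides $\deg h$. Hence $\ell$ divides the discriminants of $\NS(E\times E')$ and of $\NS(\Km(E\times E'))$. Varying $\ell$, we see that $E\times E$ separably dominates infinitely many K3 surfaces. Thus Theorem \ref{thm:finite} fails for targets of finite height.

So does Theorem \ref{thm:K3} (i): the Frobenius morphism of an ordinary K3 surface is split of degree $p^2$.
\end{example}

\begin{example}[Inseparable maps]
By \cite[Theorem A]{Zou}, the plane dominates every supersingular K3 surface with $\sigma\leq9$. So separability is needed in Theorem \ref{thm:finite}. The maps used in \cite{Zou} go from a non-trivial Artin--Tate twist $Y$ of an elliptic K3 surface $X$ to $X$ itself. They have degree $p^2$, and $\sigma(Y)=\sigma(X)+1$. So the conditions in Theorem \ref{thm:K3} (ii) are needed as well.
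\end{example}

\section{Proof of Theorem \ref{thm:finite}}\label{s:pf1}

Let $\omega$ denote a non-zero regular $2$-form on the K3 surface $X$. A rational map $f\colon Y\dashrightarrow X$ is defined outside a subset of codimension two, so $f^*\omega$ is a regular form on $Y$. It is non-zero if $f$ is dominant and separable. Both parts of Theorem \ref{thm:finite} therefore follow from the next statement, which has no hypothesis on the cohomology of $Y$.

\begin{proposition}\label{prop:finite}
Let $p$ be odd, and let $Y$ be a variety defined over an algebraically closed subfield $k_0\subseteq k$. Consider the supersingular K3 surfaces $X$ over $k$ admitting a rational map $f\colon Y\dashrightarrow X$ such that $f^*\omega$ has non-zero class in $\rH^2_{\dR}(Y)$. They form finitely many isomorphism classes, and each is defined over $k_0$.
\end{proposition}

\subsection{Surfaces}

Assume that $\dim Y=2$. We may fix the Artin invariant $\sigma$ of $X$, and with it the space $(A,b)$. Since $\Pic^0(Y)(k)$ is divisible, the de Rham Chern class factors through the finite group $\NS(Y)/p$. Each of the finitely many linear maps $\lambda\colon A\to\NS(Y)/p$ thus gives a $k$-linear map
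\[
u_\lambda\colon A_k\longrightarrow \NS(Y)\otimes k\xrightarrow{\;c_1\;}\rH^2_{\dR}(Y),
\]
which is defined over $k_0$. Whenever $u_\lambda\neq0$, choose a non-zero vector $m_\lambda\in(\ker u_\lambda)^\perp$ defined over $k_0$. These choices do not depend on $X$.

Now let $X$ and $f$ be as in the proposition, and write the period of $X$ as $(A,b,K)$. Multiplication by $p$ embeds $A=T^\vee/T$ in $T/pT=\NS(X)/p$. Composing with the Chern class gives
\[
c\colon A_k\longrightarrow H/pH=\rH^2_{\dR}(X),\qquad x\longmapsto px.
\]
The kernel of $c$ is $H/T_W=K$. By Lemma \ref{lem:Mazur}, $c$ maps $\varphi^{-1}K$ onto $k\omega$.

Choose a sequence of blow-ups $\pi\colon\tilde Y\to Y$ such that $g=f\circ\pi$ is a morphism. Let $\pi_*$ denote the projections of $\NS(\tilde Y)$ and $\rH^2_{\dR}(\tilde Y)$ onto $\NS(Y)$ and $\rH^2_{\dR}(Y)$ along the exceptional classes. Let $\lambda$ be the restriction of $\pi_*g^*$ to $A\subset\NS(X)/p$. Then
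\[
u_\lambda=\pi_*\circ g^*\circ c.
\]
Hence $K\subseteq\ker u_\lambda$. Also $u_\lambda\neq0$, because its image contains the class of $f^*\omega$. It follows that
\[
m_\lambda\in(\ker u_\lambda)^\perp\subseteq K^\perp=K.
\]
By Lemma \ref{lem:vector}, $K$ belongs to a finite set of subspaces, all defined over $k_0$. We conclude by applying Theorem \ref{thm:Torelli} over $k_0$ and over $k$.

\subsection{Higher dimension}

There is nothing to prove if $\dim Y\leq1$. Let $\dim Y\geq3$. By Bertini's theorem, Serre duality and Serre vanishing, there is a smooth connected ample divisor $D\subset Y$, defined over $k_0$, with
\begin{equation}\label{eq:vanishing}
\rH^i(Y,\Omega_Y^a(-lD))=0\qquad(0\leq i,a\leq2,\ 1\leq l\leq3).
\end{equation}
The kernel $C^\bullet$ of $\Omega_Y^\bullet\to\Omega_D^\bullet$ fits into exact sequences
\[
0\to\Omega_Y^a(-D)\to C^a\to\Omega_D^{a-1}(-D)\to0.
\]
From \eqref{eq:vanishing} we get $\rH^1(D,\cO_D(-lD))=0$ for $l=1,2$, and $\rH^0(D,\Omega^1_Y(-D)|_D)=0$. The conormal sequence then gives $\rH^0(D,\Omega^1_D(-D))=0$. Hence $\rH^{2-a}(Y,C^a)=0$ for $a=0,1,2$, and $\rH^2_{\dR}(Y)\to\rH^2_{\dR}(D)$ is injective.

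Every rational map $f\colon Y\dashrightarrow X$ is defined at the generic point of $D$. If $f^*\omega$ has non-zero class on $Y$, then $(f|_D)^*\omega$ has non-zero class on $D$. Proposition \ref{prop:finite} follows by induction on the dimension. \qed

\section{Proof of Theorem \ref{thm:K3}}\label{s:pf2}

\subsection{Proof of (i) and (ii)}

We use the notation of Section \ref{s:maps}. Each of the three conditions in (i) implies that $f$ is separable or split. We claim that this forces $Y$ to be supersingular.

Suppose not. The Hodge numbers of $H'$ are $(1,b_2-2,1)$, and the Newton polygon lies on or above the Hodge polygon. If the slopes less than $1$ have total multiplicity $h$, their sum is therefore $h-1$. So the corresponding break point lies on the Hodge polygon, and by duality so does the symmetric one. The Newton--Hodge decomposition \cite[Theorem 1.6.1]{Katz} gives
\[
H'=H'_{<1}\oplus H'_{=1}\oplus H'_{>1},\qquad \varphi H'_{=1}=H'_{=1}.
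\]
Since $X$ is supersingular, we have
\[
\alpha(H)\subseteq H'_{=1}\subseteq H'\cap\varphi H'\cap\varphi^{-1}H'.
\]
By Lemma \ref{lem:Mazur}, $f^*$ vanishes on both $\rH^0(X,\Omega_X^2)$ and $\rH^2(X,\cO_X)$, a contradiction.

Thus $Y$ is supersingular as soon as one of the conditions holds. Parts (i) and (ii) now follow from Proposition \ref{prop:key}. \qed

\subsection{Proof of (iii)}

Let $(A,b,K)$ and $(A',b',K')$ be the periods of $X$ and $Y$. We have $\alpha(T)\subseteq T'$. Since $\beta(T')\subseteq T$, we also have $\alpha(T^\vee)\subseteq T'^\vee$. So $\alpha$ induces a map $A\to A'$, which by \eqref{eq:degree} pulls $b'$ back to $nb$. It is injective because $p\nmid n$, and then bijective because $\sigma(X)=\sigma(Y)$. As $\alpha(H)\subseteq H'$, it maps $K$ onto $K'$. Therefore
\begin{equation}\label{eq:scale}
(A',b',K')\cong(A,nb,K).
\end{equation}
This holds whether $Y$ is K3 or abelian. If $Y$ is K3, Theorem \ref{thm:Torelli} gives the assertion. \qed

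\subsection{Proof of Corollary \ref{cor:Luroth}}

We may assume that $S$ is smooth and minimal. Let $g\colon\tilde Y\to S$ be a morphism resolving the given map. Since $g$ is separable, pluricanonical forms pull back injectively, so $S$ has Kodaira dimension at most $0$. The Albanese variety of $S$ is trivial, because that of $Y$ is. As $S$ is not rational, it is a K3 surface or an Enriques surface by the classification \cite{BM}.

In the Enriques case, $g$ lifts to the \'etale K3 double cover, since $\tilde Y$ is simply connected. In either case we obtain a separable map $\tilde Y\to X$ onto a K3 surface, of degree $\deg g$ or $\frac12\deg g$. Push-forward is surjective on second cohomology with $\bbQ_\ell$-coefficients, so $\rho(X)=22$. Now apply Theorem \ref{thm:K3}. \qed

\section{Triple covers, quotients and Fermat surfaces}\label{s:appl}

\subsection{Triple covers}

We first decide between the two alternatives of \cite[Theorem 1.1 (ii)]{KS}, and identify the cover in larger characteristic. Part (i) can also be deduced from \cite{Mat}.

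\begin{corollary}
Let $X$ be a K3 surface with a $3$-divisible $A_2^6$ configuration.
\begin{enumerate}
\item[(i)] If $p=3$, the triple cover is rational when $X$ is supersingular, and birational to a K3 surface when $X$ has finite height.
\item[(ii)] If $p\geq5$ and $X$ is supersingular, the triple cover is birational to $X$ when $p\equiv\pm1\bmod12$, and to $X^*$ otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $X'$ be the blow-up of $X$ in the six intersection points of the configuration. In \cite[\S\S3, 4]{KS} the cover is modelled by a finite morphism $g\colon Y'\to X'$. In the notation used there,
\[
g_*\cO_{Y'}=\cO_{X'}\oplus\mathcal L^{-1}\oplus\mathcal L^{-2}\Bigl(\sum\bar C_i'\Bigr).
\]
By \cite[Theorem 5.2]{KS}, either $Y'$ is a rational surface, or it has only rational singularities and is birational to a K3 surface. In the second case the cover is split of degree $p$, so $X$ has finite height by Theorem \ref{thm:K3} (i). In the first case $X$ is unirational, hence supersingular \cite{Sh74}.

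(ii) After contracting the configuration, the cover is a smooth surface with trivial canonical bundle and Euler number $3(24-18)+6=24$. So it is K3. Apply Theorem \ref{thm:K3} (iii) with $n=3$.
\end{proof}

\subsection{Quotients}

\begin{corollary}
Let $p$ be odd.
\begin{enumerate}
\item[(i)] Let $G$ be a finite group of automorphisms of a supersingular K3 surface $Y$. If $p$ divides $|G|$, then $Y/G$ is rational. If $Y/G$ is birational to a K3 surface, then that surface is $Y$ or $Y^*$, according as $|G|$ is a square modulo $p$ or not.
\item[(ii)] Let $J\dashrightarrow X$ be a separable dominant map of degree $n$ from an abelian surface to a supersingular K3 surface. Then $p\nmid n$, and $X$ is $\Km(J)$ or $\Km(J)^*$, according as $2n$ is a square modulo $p$ or not.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Corollary \ref{cor:Luroth} and Theorem \ref{thm:K3} (iii). In (ii), $J$ is supersingular and $p\nmid n$ by Theorem \ref{thm:K3}. Now apply \eqref{eq:scale} to the given map and to $J\dashrightarrow\Km(J)$, and use Theorem \ref{thm:Torelli}.
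\end{proof}

\subsection{Fermat surfaces}

A supersingular Fermat surface can have many automorphisms of order $p$. It is therefore useful that the following statement allows any degree.

\begin{corollary}
Let $p$ be odd, and let $X$ be a supersingular K3 surface which is separably dominated by the Fermat surface of degree $m$, where $p\nmid m$. Then $X$ is defined over $\bar\bbF_p$, and for each $m$ there are finitely many such $X$. If $m$ divides $p^r+1$ with $r\geq1$, then $\sigma(X)\leq2r-1$.
\end{corollary}

\begin{proof}
The first assertions follow from Theorem \ref{thm:finite}. If $m\mid p^r+1$, then the Fermat surface $Y$ is supersingular \cite{SK}. Its lattice $H'$ is a direct sum of eigenmodules of rank one for distinct characters of $\mu_m^4$. As $p^{2r}\equiv1\bmod m$, the map $\varphi^{2r}$ preserves each eigenline in $H'[1/p]$. It has slope zero, so $\varphi^{2r}H'=H'$. Hence $\bigcap_{i=0}^{2r-1}\varphi^iH'$ is stable under $\varphi$, and $a_{2r-1}(Y)=0$. Theorem \ref{thm:monotone} gives $a_{2r-1}(X)=0$, that is, $\sigma(X)\leq2r-1$.
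\end{proof}

\begin{remark}\label{rem:ten}
Let $p$ be odd and $k$ uncountable, and let $X$ be a very general supersingular K3 surface of Artin invariant $10$. By Theorem \ref{thm:finite}, $X$ is not separably dominated by any member of a given countable collection of varieties which lift modulo $p^2$, such as the Fermat surfaces. By Theorem \ref{thm:K3}, a dominant map to $X$ from an abelian surface, or from a K3 surface of smaller Artin invariant, can be neither separable nor split. Any proof of unirationality through such a map must therefore use one which kills both $\rH^0(X,\Omega^2_X)$ and $\rH^2(X,\cO_X)$.
\end{remark}

\end{document}
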